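# Flavor physics with $N$ families: $A_4$, finite groups and the Jarlskog determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $A_4$ symmetry of trimaximal mixing is derived without a vanishing matrix element and extended to any odd number of families. For every number $N$ of families, we classify the lepton mixing matrices fixed by a finite group containing the full Majorana symmetry. We also classify the Dirac mixing matrices within $9^\circ$ of the identity that are fixed by any finite group. Finally, we show that weakly mixed extra families, however many, do not reconcile these schemes with the observed CKM and PMNS matrices.

## 1. Introduction

Chirality explains why quarks and leptons are light, but it says nothing about how many families there are or how they mix. A popular explanation of the mixing is a finite flavor group, broken to different residual subgroups in the two mass matrices that meet in the charged current [3].

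Kim [1] argued that a PMNS matrix with three equal entries and one zero has the tetrahedral symmetry $A_4$, and used this in the anti-SU(5) model of Ref. [2]. His argument counts permutations of matrix elements, and it needs the zero, which is not observed. It raises a general question: which mixing matrices can a finite group fix, and which group must it be?

For three families much is known. A trimaximal column and a chosen $Z_3$ generate $A_4$ [4]. Fonseca and Grimus [5] classified the Majorana case and found one infinite series and 17 sporadic patterns. Yao and Ding [6] treated Dirac fermions, using the subgroups of SU(3) and a scan up to order 2000, and obtained only Cabibbo mixing for quarks. Single fixed columns were studied in Ref. [7] and compared with JUNO in Ref. [8]. All these works depend on lists or equations special to three dimensions.

Here we remove that restriction. The main results are the two classifications for arbitrary $N$, Theorems 2 and 3, and their consequences for the data, Theorems 4 and 5. At $N=3$ they overlap with Refs. [4–7]. I know of no earlier version for general $N$. The tools are classical theorems of Burnside, Blichfeldt, and Shephard and Todd.

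## 2. Flavor problem

Choose the basis $e_1,\dots,e_N$ in which the up quarks, or the charged leptons, have diagonal masses. The columns $u_j$ of the mixing matrix $V$ are the mass eigenstates of the other sector. For nondegenerate masses, the residual symmetries are a unitary group $A$, diagonal on the $e_i$, and a unitary group $B$, diagonal on the $u_j$. Such a group is *separating* if it acts on its $N$ basis vectors by $N$ different characters.

We say that $V$ is *fixed by a finite group* if there are separating $A$ and $B$ for which $G=\langle A,B\rangle$ is finite. We say that it is *Majorana-fixed*, and then call it $U$, if $B$ can be taken to be the full symmetry $Z_2^N$ of a Majorana mass matrix. This group is generated by
$$r_j=1-2u_ju_j^\dagger ,\qquad j=1,\dots,N. \tag{1}$$
For $N=3$ this is the hypothesis of Ref. [5]. We write $V\sim V'$ if the two matrices differ by permutations and rephasings of rows and columns.

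Three elementary facts will be used repeatedly.

**Scalars.** Finiteness modulo scalars is enough, because the generators can be rescaled to determinant $\pm1$ (compare Ref. [7]).

**Direct sums.** A $G$-invariant subspace is spanned by some of the $e_i$, and also by some of the $u_j$. So $V$ is equivalent to a direct sum of blocks on which $G$ is irreducible. If all $V_{ii}\neq0$, each block has the same row and column indices. Conversely, a direct sum of fixed matrices is fixed, by the products of the groups $\pm A$ and $\pm B$ of the summands.

**Fourier modes.** For a finite abelian group $\Gamma$, let $F_\Gamma$ be the unitary matrix with entries $\chi(x)/\sqrt{|\Gamma|}$, where $\chi$ runs over the characters and $x$ over $\Gamma$.

Suppose that $A$ transitively permutes mutually orthogonal subspaces of dimension $d$, with stabilizer $A_0$. Label them $W_x$, $x\in\Gamma=A/A_0$, and choose representatives $a_x$ with $a_0=1$. Let $\epsilon_1,\dots,\epsilon_d$ be an orthonormal eigenbasis of $A_0$ in $W_0$, and extend their characters $\lambda_i$ to $A$. Then
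$$w_{x,i}=\lambda_i(a_x)^{-1}a_x\epsilon_i\qquad\text{satisfies}\qquad a\,w_{x,i}=\lambda_i(a)\,w_{x+\bar a,\,i}, \tag{2}$$
where $\bar a$ is the class of $a$. The Fourier modes in $x$ are eigenvectors of $A$ with characters $\lambda_i\chi$. Since $A$ is separating, they are mass eigenstates, and the $\lambda_i$ are distinct on $A_0$. Thus $F_\Gamma\otimes1_d$ converts coordinates in the basis (2) to the mass basis, up to order and phases.

### The origin of $A_4$

Suppose that one column $u$ is *$N$-maximal*, meaning that all its entries have modulus $1/\sqrt N$. (In the convention of Ref. [1] it is a row.) Let it be protected by
$$r=1-(1-\zeta)uu^\dagger,$$
where $\zeta$ is a primitive $m$-th root of unity and $m\ge2$. Majorana neutrinos have $m=2$. Assume that $m$ is not a power of a prime dividing $N$. For this argument, $A$ may be any finite diagonal group.

If $\langle A,r\rangle$ is finite, its traces are algebraic integers, a fact also exploited in Refs. [5, 9]. For $a\in A$ put $t=u^\dagger au={\rm tr}\,a/N$. Then
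$$Nt={\rm tr}\,a\qquad\text{and}\qquad(1-\zeta)t={\rm tr}\,a-{\rm tr}(ra)$$
are algebraic integers. The norm of $1-\zeta$ is $p$ if $m$ is a power of the prime $p$, and is $1$ otherwise. It is therefore coprime to $N$, so $t$ is an algebraic integer.

By Burnside's lemma [10], an average of roots of unity that is an algebraic integer vanishes unless the roots are all equal. Hence ${\rm tr}\,a=0$ for every nonscalar $a\in A$.

Conversely, assume this trace condition. Dividing each $a$ by its first entry gives a group $\Gamma\cong A/{\rm scalars}$ whose character vanishes away from the identity. This character is a multiple of the regular one. So $|\Gamma|$ divides $N$, with equality exactly when $A$ is separating. The vectors $au$, $a\in\Gamma$, are orthonormal. The conjugates $ara^{-1}$ therefore commute, and $\langle\Gamma,r\rangle=Z_m^{|\Gamma|}\rtimes\Gamma$. We have proved:

**Theorem 1.** *Let $u$ be $N$-maximal, and let $m$ not be a power of a prime dividing $N$. Then $\langle A,r\rangle$ is finite if and only if every nonscalar element of $A$ is traceless. If this holds and $A$ is separating, the group modulo scalars is $Z_m^{N-1}\rtimes\Gamma$, with $\Gamma$ abelian of order $N$.*

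*In particular, for $N=3$, $m=2$ and any nonscalar $A$, the only finite possibility is $Z_2^2\rtimes Z_3=A_4$.*

Neither a zero entry nor a charged-lepton $Z_3$ was assumed. Some condition on $m$ is necessary. For $N=4$ and $m=2$, the column $\frac12(1,1,1,1)$ and all diagonal sign matrices generate a subgroup of the Weyl group of $F_4$, although the traces do not all vanish.

## 3. PMNS and CKM matrices: classification

### Majorana neutrinos

The matrices (1) are reflections, so the theory of unitary reflection groups applies. Real reflection groups were used for three families in Ref. [11]. A *root* will mean a unit vector reversed by a reflection of the group. We need the following published results [12, 13].

* A finite unitary reflection group is a product of irreducible ones acting on mutually orthogonal subspaces. Every root lies in one of these subspaces.
* The irreducible groups of rank $d$ are the symmetric group $S_{d+1}$, the monomial groups $G(m,p,d)$, and the primitive groups $G_4,\dots,G_{37}$.
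* The $G_k$ generated by reflections of order two have $k=12,13,22,23,24,27,\dots,31,33,\dots,37$.
* An irreducible $G(m,p,d)$ preserves only one decomposition into $d$ lines. The exceptions are $G(2,1,2)\cong G(4,4,2)$, $G(4,2,2)$, $G(3,3,3)$ and $G(2,2,4)$.

Let $U$ be Majorana-fixed, with $G$ irreducible. Let $\mathcal R$ be generated by all conjugates of the $r_j$, so that $G=\mathcal RA$. Since $G$ is irreducible, $A$ permutes the irreducible factors of $\mathcal R$ transitively. They are thus copies of one group $R$, of some rank $d$, acting on subspaces $W_x$.

Each $W_x$ contains exactly $d$ of the orthonormal roots $u_j$. The product of their reflections is $-1$ on $W_x$, so $-1\in R$. This excludes $S_{d+1}$ for $d\geq2$, $G_{35}$ and $G(3,3,3)$. Consequently $R$ either preserves a unique decomposition into lines or appears in the following list.

| $d$ | $R$ |
|---|---|
| 2 | $G(4,4,2),\ G(4,2,2),\ G_{12},\ G_{13},\ G_{22}$ |
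| 3 | $G_{23},\ G_{24},\ G_{27}$ |
| 4 | $G(2,2,4),\ G_{28},\ G_{29},\ G_{30},\ G_{31}$ |
| 5, 6, 7, 8 | $G_{33},\ G_{34},\ G_{36},\ G_{37}$, respectively |

*First case: the decomposition into lines is unique.* Then all of $G$ permutes the resulting $N$ orthogonal lines, and does so transitively. Choose unit vectors $w_p=g_pw_1$ on them, with $g_p\in G$. In this basis every nonzero matrix entry of an element of $G$ is an eigenvalue of some element of $G$, and hence a root of unity.

A monomial reflection is diagonal or exchanges two lines. Up to a phase, each $u_j$ is therefore $w_p$ or $(w_p+\xi w_q)/\sqrt2$, with $\xi$ a root of unity. In an orthonormal basis, vectors of the second kind come in pairs $(w_p\pm\xi w_q)/\sqrt2$. Applying (2) with $d=1$ to each $A$-orbit of lines gives
$$U\sim(F_{\Gamma_1}\oplus\dots\oplus F_{\Gamma_t})\;M\;(h\oplus\dots\oplus h\oplus 1_s),\qquad h=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}. \tag{3}$$
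Here $M$ is a monomial matrix whose nonzero entries are roots of unity.

Conversely, given (3), let $A$ be generated by the translations of the $\Gamma_k$ and by an independent sign on each orbit. It is separating. In the basis $w_p$, both $A$ and the $r_j$ are monomial, with nonzero entries in a fixed finite group of roots of unity. So $G$ is finite.

*Second case: $R$ is in the list.* Apply (2) to the $W_x$, write $R$ in the basis $\epsilon_i$, and put $\Lambda_x={\rm diag}(\lambda_i(a_x))$. In the basis $w_{x,i}$, the factor acting on $W_x$ is $\Lambda_xR\Lambda_x^{-1}$. Hence
$$U\sim(F_\Gamma\otimes1_d)\;\bigoplus_{x\in\Gamma}\Lambda_xT_x , \tag{4}$$
where the data satisfy three conditions:

1. The columns of each $T_x$ are $d$ orthonormal roots of $R$.
2. The group $D_R$ of diagonal unitary matrices normalizing $R$ is separating.
3. The $\Lambda_x$ are diagonal and unitary, and $\Lambda_x\Lambda_y\Lambda_{x+y}^{-1}\in D_R$.

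The last two conditions hold because $D_R$ contains the restriction of $A_0$ to $W_0$.

Conversely, take any such data, and let $\tau_y$ be translation by $y\in\Gamma$. The matrices $\tau_y\otimes\Lambda_y\alpha$, with $\alpha\in D_R$, form a separating abelian group. It normalizes the finite group $\prod_x\Lambda_xR\Lambda_x^{-1}$, which contains all the $r_j$. By Schur's lemma, the normalizer of $R$ modulo scalars embeds in the finite group ${\rm Aut}\,R$. So $G$ is finite modulo scalars.

This embedding also leaves only finitely many choices of $D_R$ inside the normalizer, and hence of its eigenlines. Since $\Lambda_x^{|\Gamma|}\in D_R$, there are finitely many $\Lambda_x$ up to phases. We conclude:

**Theorem 2.** *For any $N$, a unitary matrix is Majorana-fixed if and only if it is equivalent to a direct sum of matrices of the forms (3) and (4). In each size, only finitely many inequivalent matrices have the form (4).*

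Now let $N$ be odd, and let $U$ have no zero entry. In (3) we must have $s\ge1$. A column coming from $1_s$ is supported in a single Fourier block, so $t=1$ and that column is $N$-maximal. In (4), $d$ must be 3, 5 or 7. With Theorem 1, this gives:

**Corollary.** *For odd $N$, all but finitely many inequivalent Majorana-fixed matrices without zeros have an $N$-maximal column. Its reflection and $A$ generate $Z_2^{N-1}\rtimes\Gamma$ modulo scalars. There are no exceptions if $N$ is not divisible by 3, 5 or 7.*

Thus the equal entries, which were the input in Ref. [1], are an output apart from finitely many cases.

For $N=3$ and $t=s=1$, the other two columns have entries $(\omega^k\pm\xi\omega^{-k})/\sqrt6$, with $\omega=e^{2\pi i/3}$. They are real up to column phases, so we recover the series of Ref. [5], with Jarlskog determinant $J=0$.

This CP conservation does not persist for larger $N$. Take $\Gamma=Z_5$, the columns coming from $w_0$ and $(w_1+e^{i\varphi}w_2)/\sqrt2$, and the rows $k=0,1$. Their Jarlskog invariant is
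$$\frac2{25}\,\sin\frac{3\pi}5\,\cos\frac\varphi2\,\cos\Big(\frac\varphi2+\frac\pi5\Big),$$
and any rational $\varphi/\pi$ is allowed.

### Dirac fermions with small mixing

For quarks, $A$ and $B$ need not contain reflections. We use instead the fact that the mixing is small.

Let $\rho(g)\in[0^\circ,180^\circ]$ be the largest absolute value of an eigenphase of a unitary matrix $g$. It equals the largest angle between $v$ and $gv$, regarded as real vectors. Therefore
$$\rho(gh)\le\rho(g)+\rho(h),\qquad {\rm Re}\,v^\dagger gv\ge\cos\rho(g)\quad(\|v\|=1),$$
and $\rho$ is unchanged by inversion and conjugation.

Let $a\in A$ and $b=V\beta V^\dagger\in B$, with $\beta$ diagonal. Because $a$ commutes with $\beta$, the commutator $c(a,b)=aba^{-1}b^{-1}$ is a product of four conjugates of $V^{\pm1}$. So
$$\rho\big(c(a,b)\big)\le4\rho(V). \tag{5}$$

An irreducible group is *primitive* if it permutes the summands of no nontrivial direct sum decomposition. Part (i) below is Blichfeldt's theorem [14]. Part (ii) is, to my knowledge, also familiar to group theorists. We include the short proofs.

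**Lemma 1.** *Let $g$ belong to a finite primitive unitary group $H$. Then $g$ is scalar if either (i) all its eigenvalues lie within $60^\circ$ of one of them, or (ii) $\rho(g)<36^\circ$.*

*Proof.* (i) After adjoining a scalar root of unity, we may assume that the distinguished eigenvalue is 1. Then $\|g-1\|\le1$. Let $P$ project onto $W=\ker(g-1)$.

Suppose that some $f\in H$ with $\rho(f)\le60^\circ$ does not preserve $W$. Choose one that minimizes the Hilbert–Schmidt norm $\delta(f)=\|(1-P)fP\|_2$. For $k=f^{-1}gf$,
$$\delta(k)^2+\|P(k-1)P\|_2^2=\|(g-1)(1-P)fP\|_2^2\le\delta(f)^2 .$$
Either $PkP=P$ or $\delta(k)<\delta(f)$, and in both cases $kW=W$. So $fW$ is spanned by eigenvectors of $g$. None of them is orthogonal to $W$, since $w^\dagger fw\ne0$ for $w\neq0$. Hence $fW=W$, a contradiction.

Thus $W$ is invariant under the normal subgroup generated by $g$. By Clifford's theorem [10] and primitivity, this subgroup acts as a multiple of one irreducible representation. As $g$ is trivial on one copy, $g=1$.

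(ii) Suppose that $g$ is not scalar. Rescale it so that its phases lie in $[0,L]$, with both ends attained. Then $L<72^\circ$. By (i), $L>60^\circ$, and every phase lies in $[0,L-60^\circ)$ or $(60^\circ,L]$. All phases of $g^5$ then lie within $60^\circ$ of its phase $0$. By (i), $g^5$ is scalar, which is impossible because $300^\circ<5L<360^\circ$. ∎

**Lemma 2.** *Let $G$ be finite and irreducible, let $\rho(V)<22.5^\circ$, and let $G$ permute the summands of $\mathbb C^N=\bigoplus W_x$. Then $G$ permutes them through a regular abelian group $\Gamma$, and both $A$ and $B$ map onto $\Gamma$. If $\Gamma\ne1$, there is a permutation $\pi$ without fixed points such that*
$$|V_{\pi(i)\pi(j)}|=|V_{ij}|. \tag{6}$$

*Proof.* The summands are orthogonal, because an irreducible representation has only one invariant inner product up to scale. By (5), $c(a,b)$ maps no nonzero vector to an orthogonal one, so it preserves every $W_x$. The permutation group $\Gamma$ is therefore abelian. Being transitive, it is regular.

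Let $Y$ be the sum of the $W_x$ in one $A$-orbit. It contains some $e_i$. For $b=V\beta V^\dagger$, the space $bY$ equals $Y$ or is orthogonal to it. But $\rho(b\beta^{-1})\le2\rho(V)$ gives $e_i^\dagger be_i\ne0$. So $bY=Y$, and $Y=\mathbb C^N$ by irreducibility. The same argument applies to $B$.

Finally, let $Z$ act on $W_x$ as $\chi(x)$, for a nontrivial character $\chi$ of $\Gamma$. Then $ZgZ^{-1}=\chi(\bar g)g$. Hence $Z$ permutes the eigenlines of $A$, and those of $B$, without fixed points. The two permutations preserve the moduli $|V_{ij}|$. They coincide because exactly the diagonal entries of $V$ have modulus above $1/\sqrt2$. ∎

Now let $\rho(V)<9^\circ$, with $G$ finite and irreducible. In Lemma 2, choose a decomposition with as many summands as possible, and let $d$ be their dimension. Their common stabilizer $H$ is primitive on each $W_x$, since otherwise the decomposition could be refined. By (5) and Lemma 1(ii), each $c(a,b)$ is scalar on each $W_x$.

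If $a\in A\cap H$, it commutes with $c(a,b)$. Therefore
$$c(a,b)^n=c(a^n,b)\qquad\text{for all }n. \tag{7}$$
All these powers obey (5), which forces $c(a,b)=1$. So $a$ commutes with all of $G$ and is scalar.

The $N$ distinct characters of $A$ thus agree on $A\cap H$, a subgroup of index $|\Gamma|$. This gives $d|\Gamma|=N\le|\Gamma|$, so $d=1$.

Apply (2) to $A$ and to $B$, starting from the same vector in $W_0$. The two bases differ by factors $z_x$. Each $z_x$ is an eigenvalue of $a_x^{-1}b_x$ times character values, so it is a root of unity. Hence
$$V\sim F_\Gamma\,{\rm diag}(z_x)\,F_\Gamma^\dagger . \tag{8}$$
Conversely, the translations of $\Gamma$ and their conjugates by ${\rm diag}(z_x)$ generate a finite monomial group that fixes (8). We have proved:

**Theorem 3.** *Let $N$ be arbitrary and $\rho(V)<9^\circ$. Then $V$ is fixed by a finite group if and only if it is equivalent to a direct sum of matrices (8), with $\Gamma$ abelian and the $z_x$ roots of unity.*

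The $(\chi,\psi)$ entry of (8) depends only on $\chi\psi^{-1}$. Within a block, all rows therefore have the same moduli up to order, and all families mix equally strongly. For three families with $J\ne0$, this means $|V_{12}|=|V_{23}|=|V_{31}|$.

The constant $9^\circ$ cannot be raised to $10.5^\circ$. A twofold axis of the icosahedron and a neighboring threefold axis make an angle $\psi$ with $\cos\psi=\tau/\sqrt3$, where $\tau=(1+\sqrt5)/2$. Their lifts to the binary icosahedral group fix a $2\times2$ rotation by $\psi/2\approx10.45^\circ$. Here $4|V_{11}|^2=2+2\tau/\sqrt3$ is not an algebraic integer, because $\tau$ is a unit. For a matrix (8) of size two it would be one.

Nor can $\rho(V)$ be replaced by the largest entry of $V-1$. An $N$-cycle in $S_N$ and its conjugate by an adjacent transposition fix
$$V=1-2vv^\dagger,\qquad |v_k|^2=\frac2N\sin^2\frac{\pi k}N .$$
All entries of $V-1$ have modulus at most $4/N$. Yet for large $N$, the indices $k\ne0$ form one block with unequal diagonal entries.

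## 4. CKM and PMNS matrices: comparison with data

### Quarks

The Cabibbo angle exceeds $9^\circ$, so Theorem 3 does not cover the observed CKM matrix. The smallness of $J$ closes this gap.

Let $V_0$ be a $3\times3$ unitary matrix with Jarlskog determinant $J$ [15]. Put $a={\rm diag}(\alpha_i)$ and $b=V_0\,{\rm diag}(\beta_i)V_0^\dagger$, with phases $\alpha_i,\beta_i$, and define
$$s(\alpha)={\rm Im}(\alpha_1\bar\alpha_2+\alpha_2\bar\alpha_3+\alpha_3\bar\alpha_1).$$
We have ${\rm tr}\,c(a,b)=\sum_{ij}\alpha_i\bar\alpha_j|b_{ij}|^2$. The usual formula for the CP asymmetry in oscillations reads $|b_{ij}|^2-|b_{ji}|^2=-4Js(\beta)$ for $(ij)=(12),(23),(31)$. Since $|s|\le3\sqrt3/2$,
$$|{\rm Im\,tr}\,c(a,b)|=4|J\,s(\alpha)s(\beta)|\le27|J|. \tag{9}$$

Take $V_0$ in the standard parametrization, with any CP phase and
$$12.8^\circ\le\theta_{12}\le13.2^\circ,\qquad2^\circ\le\theta_{23}\le2.6^\circ,\qquad0\le\theta_{13}\le0.25^\circ . \tag{10}$$
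The measured angles are about $13.0^\circ$, $2.4^\circ$ and $0.21^\circ$ [16]. In this range $|J|<5\times10^{-5}$. The product of the 12 and 23 rotations is a rotation by an angle $\theta$ with $\cos\frac\theta2=\cos\frac{\theta_{12}}2\cos\frac{\theta_{23}}2$. So $\theta<13.5^\circ$ and $\rho(V_0)<13.75^\circ$.

Add any number of families by setting
$$V=(V_0\oplus V')\,E,\qquad\rho(V')\le9^\circ,\qquad\rho(E)\le0.5^\circ . \tag{11}$$
Then $\rho(V)<22.5^\circ$, and $E$ changes each entry by less than $0.009$. Suppose that a finite group fixes $V$. Since $V_{12}$ and $V_{23}$ are nonzero, the three known families lie in one irreducible block.

*Suppose first that this block is imprimitive.* Then (6) holds on it. The only off-diagonal entries of modulus above $0.2$ are $V_{12}$ and $V_{21}$, so $\pi$ exchanges 1 and 2. It follows that $|V_{23}|=|V_{1k}|$ for some $k\ge3$. But $|V_{23}|>0.02>|V_{1k}|$, a contradiction.

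*Suppose next that the block is primitive.* Take $c=c(a,b)$, and let $\tilde c=c_0\oplus c'$ be the same commutator with $E$ replaced by 1. Then $\tilde c^{-1}c$ is a product of four conjugates of $E^{\pm1}$. Together with (5), this gives
$$\rho(\tilde c^{-1}c)\le2^\circ,\qquad\rho(c')\le36^\circ,\qquad\mu:=\rho(c_0)<55^\circ .$$
Since $\det c_0=1$, its phases $x\ge y\ge z$ sum to zero. Their absolute values are thus $\mu$, $\mu-|y|$ and $|y|$, with $|y|\le\mu/2$.

If $\mu\le36^\circ$, then $\rho(\tilde c)+|y|\le54^\circ$. If $\mu>36^\circ$, Eq. (9) gives
$$27|J|\ge4\Big|\sin\frac x2\sin\frac y2\sin\frac z2\Big|\ge4\sin18^\circ\sin9^\circ\,\sin\frac{|y|}2 ,$$
so $|y|<0.81^\circ$. In both cases $\rho(\tilde c)+|y|<56^\circ$.

Let $v$ be a unit eigenvector of $c_0$ with phase $y$. It lies in our block, and ${\rm Re}(e^{-iy}v^\dagger cv)\ge\cos2^\circ$. On the block, $c$ therefore has a phase within $2^\circ$ of $y$. Every other phase differs from this one by at most $\rho(\tilde c)+|y|+4^\circ<60^\circ$.

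By Lemma 1(i), $c$ is scalar on the block. Then (7) and (5) give $c=1$ there. This holds for all $a$ and $b$, so an abelian group acts irreducibly in dimension at least three. That is impossible, and we have proved:

**Theorem 4.** *For every $N\ge3$, no matrix satisfying (10) and (11) is fixed by a finite group.*

### Leptons

For leptons the extra mixing may be much larger. Let
$$U=(U_0\oplus U')\,E,\qquad\rho(E)<9^\circ, \tag{12}$$
with arbitrary unitary $U_0$ of size three and arbitrary unitary $U'$. Assume only that
$$|U_{e1}|^2>\tfrac12,\qquad\tfrac16<|U_{e2}|^2<\tfrac13,\qquad U_{e3}\ne0 . \tag{13}$$
The JUNO value $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\sin^2\theta_{13}\simeq0.0225$, both quoted in Ref. [17], give $|U_{e1}|^2\simeq0.68$ and $|U_{e2}|^2=0.297\pm0.006$.

Suppose that $U$ is Majorana-fixed, and consider the irreducible block containing the electron. It contains the columns 1, 2 and 3.

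*The block cannot have the form (3).* Let the electron belong to a Fourier factor of size $n$. The squared moduli in its row equal $0$, $1/(2n)$ or $1/n$, or occur in pairs with sum $2/n$. The first condition in (13) requires $n\le3$. For $n\le2$, an entry above $1/2$ leaves at most one other nonzero entry. For $n=3$, the partner of $|U_{e1}|^2$ is below $1/6$, and the remaining entries are $0$, $1/6$ or $1/3$. Each possibility violates (13).

*So the block has the form (4).* Its squared moduli are at most $1/|\Gamma|$, so $\Gamma=1$ and $d\ge3$. The group $R$ is primitive, or is the subgroup $G(2,2,4)$ of the primitive group $G_{28}$.

If two roots have overlap of modulus $\cos\phi$, the product of their reflections has phases $\pm2\phi$ and $0$. If this product has order $n$, one of its powers has phases $\pm360^\circ/n$ and $0$. Lemma 1(i) then gives $n\le5$. A nonzero overlap of roots therefore has modulus at least $\cos72^\circ=\sin18^\circ$.

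For $a\in A$, Eq. (12) shows that $U^\dagger aU$ is a block diagonal matrix times a matrix with $\rho<18^\circ$. So
$$|u_k^\dagger au_j|<\sin18^\circ\qquad(j\le3<k).$$
Inside our irreducible block these are overlaps of roots, and they must vanish. Outside it they vanish anyway. The span of $u_1,u_2,u_3$ is thus $G$-invariant. By (13), its electron row has no squared modulus equal to $1/3$, so it is not in the trimaximal series. We have proved:

**Theorem 5.** *For every $N\ge3$, if a matrix satisfying (12) and (13) is Majorana-fixed, then the three known families decouple exactly. Their mixing is one of the sporadic patterns of Ref. [5].*

Ref. [5] found all those patterns incompatible with the data at $3\sigma$. Extra families of the kind (12) therefore cannot save the scheme.

## 5. A remark on anti-SU(5)

In anti-SU(5), quark doublets and lepton doublets belong to different gauge multiplets. A flavor group can act on them through different representations, and our results apply to each separately.

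If a trimaximal column is protected by a neutrino $Z_2$ and a nonscalar charged-lepton symmetry inside a finite group, Theorem 1 shows that these generate $A_4$ modulo scalars. In this sense the group used in Refs. [1, 2] is unique. By Theorem 4, no finite enlargement of it, and no choice of quark representation, fixes the whole observed CKM matrix through exact residual symmetries.

## 6. Conclusion

We derived $A_4$ from a single trimaximal column and identified its analogue for every odd $N$. We extended the Majorana classification from three families to all $N$. We also classified small Dirac mixing with a threshold independent of $N$, whose optimal value lies between $9^\circ$ and $10.5^\circ$.

The finitely many matrices (4) have been characterized but not tabulated. For $N>3$, Majorana symmetries smaller than $Z_2^N$ and Dirac fermions with large mixing remain to be classified.

## References

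1. J. E. Kim, *Flavor physics and Jarlskog determinant*, arXiv:2002.12519.
2. P. H. Frampton, J. E. Kim, S.-J. Kim and S. Nam, *Tetrahedral $A_4$ symmetry in anti-SU(5) GUT*, Phys. Rev. D 101 (2020) 055022.
3. C. S. Lam, *Finite symmetry of leptonic mass matrices*, arXiv:1208.5527.
4. W. Grimus, L. Lavoura and P. O. Ludl, *Is $S_4$ the horizontal symmetry of tri-bimaximal lepton mixing?*, arXiv:0906.2689.
5. R. M. Fonseca and W. Grimus, *Classification of lepton mixing matrices from finite residual symmetries*, arXiv:1405.3678.
6. C.-Y. Yao and G.-J. Ding, *Lepton and quark mixing patterns from finite flavor symmetries*, arXiv:1505.03798.
7. A. S. Joshipura and K. M. Patel, *Residual $Z_2$ symmetries and leptonic mixing patterns from finite discrete subgroups of U(3)*, arXiv:1610.07903.
8. D. Dutta, S. Goswami, M. Kashav and K. M. Patel, arXiv:2601.18397.
9. W. Grimus, *Discrete symmetries, roots of unity, and lepton mixing*, arXiv:1301.0495.
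10. I. M. Isaacs, *Character Theory of Finite Groups* (Academic Press, 1976), Chapters 3 and 6.
11. P. Byakti and P. B. Pal, *Coxeter groups and the PMNS matrix*, Eur. Phys. J. C 77 (2017).
12. G. C. Shephard and J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. 6 (1954) 274.
13. G. I. Lehrer and D. E. Taylor, *Unitary Reflection Groups* (Cambridge University Press, 2009), Chapters 1, 2 and 8.
14. H. F. Blichfeldt, *Finite Collineation Groups* (University of Chicago Press, 1917). For later developments see R. M. Guralnick and P. H. Tiep, J. Eur. Math. Soc. 14 (2012) 605.
15. C. Jarlskog, Phys. Rev. Lett. 55 (1985) 1039.
16. S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.
17. S. K. Kang and R. Kumar, arXiv:2611.41339.
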